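\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{teor}{Theorem}[section]
\newtheorem{propo}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{co}[teor]{Corollary}
\newtheorem*{teoremA}{Theorem A}
\newtheorem*{teoremB}{Theorem B}
\newtheorem*{teoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defin}[teor]{Definition}

\newcommand{\com}{\mathbb{C}}
\newcommand{\wcom}{\widehat{\mathbb{C}}}
\newcommand{\dis}{\mathbb{D}}
\newcommand{\cercle}{\mathbb{S}^1}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}

\title{\bf Connectivity of Julia Sets for Rational Perturbations of the Doubling Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\noindent\small We prove that the Julia set of the Blaschke product $B_a(z)=z^3\frac{z-a}{1-\bar a z}$ is connected when $1<|a|<2$, the range left open by Canela, Fagella and Garijo. This follows from a connectivity criterion which needs no symmetry and no assumption on the critical orbits. It applies to rational maps of any degree having two invariant basins, each with at most one further preimage component, and examples show that it is sharp. In parameter space, we prove that the connectedness locus of the family $B_a$ is a full continuum.}

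\vspace{0.5cm}
\textit{Keywords: holomorphic dynamics, Blaschke products, connectivity of Julia sets, Herman rings.}
\end{abstract}

\section{Introduction}

Let $f$ be a rational map of degree $d\geq2$ on the Riemann sphere $\wcom$. Its \textit{Fatou set} $\F(f)$ is the largest open set on which the iterates of $f$ form a normal family, and its \textit{Julia set} is $\J(f)=\wcom\setminus\F(f)$. The Julia set is connected exactly when all \textit{Fatou components}, the components of $\F(f)$, are simply connected. For a polynomial it is enough to test one of them, the basin of infinity. For a rational map, Herman rings and other multiply connected components may appear far from any given basin. General references are \cite{Be} and \cite{Mi1}.

J.~Canela, N.~Fagella and A.~Garijo \cite{CFG1,CFG2} studied the Blaschke products
\begin{equation}\label{Ba}
B_a(z)=z^3\frac{z-a}{1-\bar a z},\qquad a\in\com,
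\end{equation}
which are rational perturbations of the doubling map of the unit circle $\cercle$. If $|a|\leq1$ then $\J(B_a)=\cercle$. If $|a|>1$ there are, besides the superattracting fixed points $0$ and $\infty$, two \textit{free} critical points
\begin{equation}\label{crit}
c_\pm=\frac{a}{3|a|^2}\left(2+|a|^2\pm\sqrt{(|a|^2-4)(|a|^2-1)}\right).
\end{equation}
They lie on $\cercle$ when $|a|\leq2$. When $|a|>2$ they are exchanged by the reflection $\I(z)=1/\bar z$, and $1<|c_+|<|a|$. We write $A(z_0)$ for the basin of an attracting fixed point $z_0$, and $A^*(z_0)$ for its immediate basin.

Theorem A of \cite{CFG1} says that, for $|a|\geq2$, the Fatou components outside $A(0)\cup A(\infty)$ are simply connected, and $\J(B_a)$ is connected if and only if $c_+\notin A^*(\infty)$. Its proof uses that the two free critical orbits are symmetric or coincide. For $1<|a|<2$ they are independent. The authors expressed the belief that the Julia set is always connected in this range \cite[Section 4.1]{CFG1}, and to our knowledge this had not been proved. We remove the restriction on $a$.

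\begin{teoremA}
Let $B_a$ be as in \eqref{Ba} with $|a|>1$.
\begin{enumerate}[(a)]
\item Every Fatou component not contained in $A(0)\cup A(\infty)$ is simply connected.
\item $\J(B_a)$ is connected if and only if $c_+\notin A^*(\infty)$.
\end{enumerate}
In particular, $\J(B_a)$ is connected whenever $|a|\leq2$.
\end{teoremA}

The invariant circle is not what makes Theorem A true. What matters is that each of the two immediate basins has only one other preimage component.

\begin{defin}\label{admissible}
A rational map $f$ of degree $d$ is \textit{admissible} if it has two distinct invariant Fatou components $U_0$ and $U_\infty$, each attracting (possibly superattracting) or parabolic, such that $W_j=f^{-1}(U_j)\setminus U_j$ is connected or empty for $j=0,\infty$. We put
$$A_j=\bigcup_{k\geq0}f^{-k}(U_j),\qquad m_j=\deg(f|_{U_j}),\qquad \kappa=m_0+m_\infty-d.$$
An \textit{equator} is a Jordan curve in $\F(f)$ which separates $U_0\cup W_\infty$ from $U_\infty\cup W_0$. The map is \textit{exceptional} if either $\kappa=0$ and it has an equator, or $\kappa=1$ and it has an invariant Herman ring separating $U_0$ from $U_\infty$.
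\end{defin}

Exceptional maps clearly have disconnected Julia sets. For all the others we prove the following.

\begin{teoremB}
Let $f$ be an admissible map which is not exceptional, as is automatic if $\kappa\notin\{0,1\}$.
\begin{enumerate}[(a)]
\item Every Fatou component not contained in $A_0\cup A_\infty$ is simply connected.
\item $\J(f)$ is connected if and only if the components of $f^{-1}(U_0\cup U_\infty)$, which are at most four, are simply connected.
\item If $m_0=m_\infty\geq d/2$ or $\max(m_0,m_\infty)=d$, then $\J(f)$ is connected if and only if $U_0$ and $U_\infty$ are simply connected.
\end{enumerate}
\end{teoremB}

Both kinds of exceptional maps exist, and statements (a) and (b) become false if just one of the two basins is allowed a third preimage component (see Section \ref{sharp}).

Theorem B applies to the rational maps
\begin{equation}\label{R}
R(z)=\lambda z^m\left(\frac{z-a}{z-p}\right)^n,\qquad m\geq2,\quad n\geq1,\quad \lambda,a,p\in\com^*,\quad a\neq p.
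\end{equation}
Their free critical points are the two roots of $m(z-a)(z-p)+n(a-p)z$.

\begin{co}\label{complex}
Let $R$ be as in \eqref{R} with $m>n$. If $m=n+1$, assume that $R$ has no invariant Herman ring. Then every Fatou component outside $A(0)\cup A(\infty)$ is simply connected, and $\J(R)$ is connected if and only if $A^*(0)$ and $A^*(\infty)$ are simply connected. In particular, it is connected if these two domains contain no free critical point.
\end{co}

For Blaschke products the answer is complete for all exponents.

\begin{co}\label{blaschke}
Let $B(z)=e^{2\pi it}z^m\left(\frac{z-a}{1-\bar az}\right)^n$, with $m\geq2$, $n\geq1$, $|a|>1$ and $t\in\mathbb{R}$. Then $\J(B)$ is disconnected if and only if $\cercle\subset\F(B)$ or $B$ maps a free critical point into $A^*(0)\cup A^*(\infty)$. The first alternative can only occur if $m-n\in\{0,1\}$.
\end{co}

Besides \cite{CFG1}, the closest results that we know concern slices of \eqref{R} in which a symmetry ties the two free critical orbits together. A.~Bonifant, X.~Buff and J.~Milnor \cite{BBM} proved that the Julia set of $z^2\frac{q-z}{1+\bar qz}$ is connected if and only if there is no Herman ring. B.~Campos, J.~Canela and P.~Vindel \cite{CCV} characterized connectivity for the Chebyshev--Halley methods applied to $z^n+c$, which in the quadratic case are conjugate to $z^3\frac{z-a}{1-az}$. In Corollary \ref{complex} the two critical orbits are arbitrary. See also \cite{Ba} for cubic maps with two superattracting fixed points, and \cite{SN} for connectivity results in another family of Blaschke products.

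The proof of Theorem B has two parts. A winding number argument shows that the two basins cannot be pulled apart. Then we show that they cannot stay together while leaving both $W_0$ and $W_\infty$ behind. This second part uses C.~McMullen's straightening of periodic Julia components \cite{McM}. X.~He, Y.~Xiao and F.~Yang \cite{HXY} apply the same theorem in a related way to maps with two invariant components, one of them completely invariant, which contain all critical values.

Finally we describe the set of parameters singled out by Theorem A.

\begin{teoremC}
The set $\mathcal{C}=\{a\in\com:\J(B_a)\text{ is connected}\}$ is compact and connected, and $\com\setminus\mathcal{C}$ is connected. In particular, all maps $B_a$ with disconnected Julia set belong to a single hyperbolic component.
\end{teoremC}

Section \ref{tools} collects the tools we need. In Section \ref{dyn} we prove Theorem B, deduce Theorem A and the corollaries, and give the examples. In Section \ref{param} we prove Theorem C, using the stretching deformation of B.~Branner and J.~Hubbard \cite{BH}.

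\section{Preliminaries and tools}\label{tools}

A \textit{continuum} is a non-empty compact connected subset of $\wcom$. A set is \textit{symmetric} if it is invariant under $\I$. Zeros, poles and critical points are counted with multiplicity.

\subsubsection*{Plane topology}

We use the following standard facts (see \cite{Ne} and \cite[Chapter 5]{Be}).
\begin{enumerate}[(T1)]
\item A domain in $\wcom$ is simply connected if and only if its complement is connected, if and only if its boundary is connected. A compact set is connected if and only if all its complementary components are simply connected.
\item Two different components of a compact set $Y$ are separated by a Jordan curve in $\wcom\setminus Y$. Hence, if a compact set separates $0$ from $\infty$, each of its neighbourhoods contains a Jordan curve which does so.
\item If $X$ is a continuum and $D\subsetneq X$ is a simply connected domain, then $X\setminus D$ is a continuum. Indeed, $\partial D$ is connected, so a splitting of $X\setminus D$ would give a splitting of $X$.
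\item If $f$ is rational and $X$ is a continuum, then $f$ maps each component of $f^{-1}(X)$ onto $X$.
\end{enumerate}

\subsubsection*{Fatou components}

The next facts can be found in \cite{Mi1}. The first assertion is D.~Sullivan's theorem \cite{Su}.
\begin{enumerate}[(F1)]
\item Every Fatou component is eventually periodic. A periodic component is attracting, parabolic, a Siegel disk or a Herman ring. In the first two cases its cycle contains a critical point. In the last two its boundary lies in the closure of the critical orbits.
\item If a continuum $C$ lies in an attracting or parabolic basin, then the diameter of $f^k(C)$ tends to $0$. For large $k$, the set $f^k(C)$ lies in a simply connected subdomain of $\F(f)$, namely a small disk around a point of the cycle or an attracting petal.
\item A closed set $E$ which meets $\J(f)$ and satisfies $f^{-1}(E)\subset E$ contains $\J(f)$. The boundary of a completely invariant Fatou component is $\J(f)$.
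\end{enumerate}

\subsubsection*{The Riemann--Hurwitz formula}

We need the formula (see \cite{Be}) in the following form.

\begin{lemma}\label{RH}
Let $V\neq\wcom$ be a simply connected domain, and let $U$ be a component of $f^{-1}(V)$ on which $f$ has degree $k$. Then $U$ is simply connected if and only if it contains exactly $k-1$ critical points. If $f|_U$ has at most one critical value $v$, then $U$ is simply connected and contains only one point of $f^{-1}(v)$.
\end{lemma}

\begin{co}\label{onevalue}
If an attracting fixed point $z_0$ is the only critical value of $f|_{A^*(z_0)}$, then $A^*(z_0)$ is simply connected.
\end{co}
\begin{proof}
Take a small disk $D$ around $z_0$ with $f(D)\subset D$. The components of $f^{-k}(D)$ containing $z_0$ are simply connected by Lemma \ref{RH}, and they increase to $A^*(z_0)$.
\end{proof}

\subsubsection*{Straightening of Julia components}

The following is Theorem 3.4 of \cite{McM}. It is stated in this form in \cite[Theorem 2.1]{HXY}.

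\begin{teor}[McMullen]\label{mcm}
Let $J_0$ be a component of $\J(f)$ which is not a point and satisfies $f(J_0)=J_0$. Then there are a rational map $g$ and a quasiconformal homeomorphism $\phi$ of $\wcom$ such that $\phi(J_0)=\J(g)$ and $\phi\circ f=g\circ\phi$ on $J_0$.
\end{teor}

\section{Dynamical plane}\label{dyn}

In Sections \ref{sep}--\ref{proofB} the map $f$ is admissible, and we choose coordinates so that $0\in U_0$ and $\infty\in U_\infty$. We call the components of $f^{-1}(U_0\cup U_\infty)$ \textit{principal}. By (F1) we have $m_0,m_\infty\geq2$. The map $f$ has $m_0$ zeros in $U_0$, $d-m_0$ zeros in $W_0$, $m_\infty$ poles in $U_\infty$ and $d-m_\infty$ poles in $W_\infty$. It has no other zeros or poles.

\subsection{Curves which separate the two basins}\label{sep}

Let $\sigma$ be a positively oriented Jordan curve which surrounds $0$ and lies in a non-principal Fatou component. Let $w(\sigma)$ be the winding number of $f\circ\sigma$ around $0$. By the argument principle, $w(\sigma)$ equals $m_0$, $d$, $m_\infty$ or $\kappa$ according to whether $\sigma$ surrounds none of $W_0,W_\infty$, only $W_0$, both, or only $W_\infty$. Therefore
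\begin{equation}\label{wind}
\text{either}\quad w(\sigma)\geq2,\quad\text{or}\quad \sigma\text{ is an equator and }w(\sigma)=\kappa.
\end{equation}

\begin{lemma}\label{rings}
Let $H_1,\dots,H_q$, $q\geq1$, be distinct Herman rings which are permuted by $f$ and each of which separates $U_0$ from $U_\infty$. Then $q=1$ and $\kappa=1$.
\end{lemma}
\begin{proof}
Choose leaves $\sigma_i\subset H_i$ of the invariant foliations so that $f$ permutes them homeomorphically. They all surround $0$, so $w(\sigma_i)=\pm1$. By \eqref{wind} they are equators and $w(\sigma_i)=\kappa$.

Suppose that $q>1$, and let $T$ be the closed annulus between the innermost and the outermost of these curves. Since both are equators, $T$ contains no zero and no pole. As $f$ is open, $\partial f(T)\subset f(\partial T)\subset T$. So the two components of $\wcom\setminus T$ avoid $\partial f(T)$, and they contain the points $0,\infty\notin f(T)$. Hence $f(T)\subset T$. By Montel's theorem $T\subset\F(f)$, which is absurd because $T$ is connected and meets two different rings. Thus $q=1$, the map $f$ acts on $\sigma_1$ as a rotation, and $\kappa=w(\sigma_1)=1$.
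\end{proof}

\begin{propo}\label{separation}
Assume that $f$ is not exceptional. Let $\gamma$ be a Jordan curve which lies in a non-principal Fatou component and separates $U_0$ from $U_\infty$. Then there are $k\geq1$ and $j\in\{0,\infty\}$ such that $f^k(\gamma)\subset W_j$ and $W_j$ is multiply connected.
\end{propo}
\begin{proof}
Let $C_k=f^k(\gamma)$, and let $V_k$ be the Fatou component containing it. We claim that if $V_k$ is not principal and $C_k$ separates $0$ from $\infty$, then so does $C_{k+1}$. Otherwise there is an arc $\alpha$ from $0$ to $\infty$ which avoids $C_{k+1}$. By (T2), the neighbourhood $V_k\setminus f^{-1}(\alpha)$ of $C_k$ contains a Jordan curve $\sigma$ surrounding $0$. Since $f(\sigma)$ avoids $\alpha$, we have $w(\sigma)=0$. By \eqref{wind} the map $f$ is exceptional. This proves the claim.

Suppose that some $V_k$ is principal, and take the least such $k$. Then $V_k$ is $W_0$ or $W_\infty$. It omits $0$ and $\infty$, and by the claim it separates them. So it is multiply connected and we are done.

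If no $V_k$ is principal, then every $C_k$ separates $U_0$ from $U_\infty$. Hence every $V_k$ is multiply connected, and the spherical diameters of the $C_k$ are bounded below. By (F1) and (F2), the $V_k$ eventually run through a cycle of Herman rings, each separating $U_0$ from $U_\infty$. By Lemma \ref{rings} the map $f$ is exceptional, a contradiction.
\end{proof}

\subsection{The continuum which joins the two basins}

Consider the sets
$$Y_1=\J(f)\cup f^{-1}(U_0\cup U_\infty),\qquad Y_2=\J(f)\cup A_0\cup A_\infty.$$
Both are forward invariant. Both are compact, since their complements are unions of Fatou components. The next proposition is the main step of the proof.

\begin{propo}\label{key}
Let $Y$ be $Y_1$ or $Y_2$. If a component $X$ of $Y$ contains $U_0\cup U_\infty$, then $f^{-1}(U_j)\subset X$ for at least one $j\in\{0,\infty\}$.
\end{propo}
\begin{proof}
Assume the contrary. Then $W_0$ and $W_\infty$ are non-empty. Their closures are connected subsets of $Y$, so they are disjoint from $X$. The set $f(X)\subset Y$ is connected and contains $U_0$, so $f(X)\subset X$. Every component of $A_0\cup A_\infty$ other than $U_0$ and $U_\infty$ is mapped onto $W_0$ or $W_\infty$ by some $f^k$, $k\geq0$. It follows that
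\begin{equation}\label{X}
X\subset\J(f)\cup U_0\cup U_\infty,\qquad\text{and hence}\qquad f^{-1}(X)\subset Y.
\end{equation}

\underline{Step 1:} \textit{$U_0$ and $U_\infty$ are simply connected.} Their roles are interchangeable, so we only treat $U_0$. Call a Jordan domain $D$ \textit{good} if $\overline D\subset U_0$ and $\partial D$ avoids the critical orbits. Let $D$ be good, and let $D'$ be a component of $f^{-1}(D)$ contained in $U_0$. We show that $D'$ is good.

We have $\overline{D'}\subset U_0$, and $\partial D'$ consists of finitely many disjoint Jordan curves which avoid the critical orbits. Let $\sigma$ be one of them. By (T3), $Z=X\setminus D$ is a continuum, and it contains $\partial D$ and $\infty$. Let $Z_\sigma$ be the component of $f^{-1}(Z)$ containing $\sigma$. It lies in $Y$ by \eqref{X} and it meets $U_0$, so $Z_\sigma\subset X$. By (T4) it contains a pole, which must belong to $U_\infty$ because $X\cap W_\infty=\emptyset$. Since $Z_\sigma\cap D'=\emptyset$, the component of $\wcom\setminus D'$ bounded by $\sigma$ contains $U_\infty$. Only one component can do so. Hence $\partial D'=\sigma$ and $D'$ is good.

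Now let $\gamma$ be a closed curve in $U_0$. By (F2), some $f^k(\gamma)$ lies in a simply connected subdomain of $U_0$. The critical orbits are countable, so a suitable level curve of a Riemann map of this subdomain bounds a good domain $D\supset f^k(\gamma)$. By induction, the component of $f^{-k}(D)$ containing $\gamma$ is good. Thus $\gamma$ is contractible in $U_0$.

\medskip
\underline{Step 2:} \textit{Straightening.} By Step 1, (T3) and \eqref{X}, the set
$$J_0=X\setminus(U_0\cup U_\infty)=X\cap\J(f)$$
is a continuum. As $X$ is a component of $Y\supset\J(f)$, the set $J_0$ is a component of $\J(f)$. It contains $\partial U_0\cup\partial U_\infty$, so it is not a point. We have $f(J_0)\subset J_0$, so $J_0$ is a component of $f^{-1}(J_0)$, and $f(J_0)=J_0$ by (T4). Let $g$ and $\phi$ be given by Theorem \ref{mcm}. After a M\"obius conjugation of $g$ we may assume that $\phi$ fixes $0$ and $\infty$. The domains $U_j$ are components of $\wcom\setminus J_0$, so $V_j=\phi(U_j)$ are simply connected Fatou components of $g$.

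\medskip
\underline{Step 3:} \textit{$V_0$ and $V_\infty$ are completely invariant under $g$.} Again we only treat $V_0$. Choose $y\in\partial U_0$ such that $y$ is not a critical value of $f$ and $\phi(y)$ is not a critical value of $g$. Then $y$ has exactly $\deg g$ preimages in $J_0$ under $f$. Take a sequence in $U_0$ converging to $y$. Each of its points is sent into $W_0$ by $d-m_0$ of the $d$ local inverse branches of $f$ at $y$. Passing to a subsequence, we find $d-m_0$ distinct preimages of $y$ in $\overline{W_0}$, which is disjoint from $J_0$. Therefore $\deg g\leq m_0$.

Let $\sigma_r$ be the image of the circle of radius $r$ under a Riemann map $\dis\to U_0$. The continuous maps $\phi\circ f$ and $g\circ\phi$ agree on $\partial U_0$, where their values lie in the compact set $\J(g)\subset\com^*$. So, for $r$ close to $1$, the curve $\sigma_r$ surrounds the $m_0$ zeros of $f$ in $U_0$, and
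$$|g\circ\phi-\phi\circ f|<|\phi\circ f|\quad\text{on }\sigma_r.$$
Since $\phi$ preserves orientation and fixes $0$ and $\infty$, the curve $\phi\circ f\circ\sigma_r$ winds $m_0$ times around $0$. By the inequality, so does $g\circ\phi\circ\sigma_r$. The argument principle gives at least $m_0$ zeros of $g$ in $V_0$. Hence $\deg g=m_0$ and all zeros of $g$ lie in $V_0$. Every component of $g^{-1}(V_0)$ is a Fatou component containing a zero, so $g^{-1}(V_0)=V_0$.

\medskip
\underline{Step 4:} \textit{Conclusion.} By Lemma \ref{RH}, each of $V_0$ and $V_\infty$ contains $\deg g-1$ critical points, so together they contain all of them. They are attracting or parabolic, because $g$ is not injective on them. Thus the closure of the critical orbits is countable, and (F1) gives $\F(g)=V_0\cup V_\infty$. Therefore $X=J_0\cup U_0\cup U_\infty=\wcom$. This contradicts the fact that $W_0$ is non-empty and disjoint from $X$.
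\end{proof}

\subsection{Connectivity of the Julia set: proof of Theorem B}\label{proofB}

We begin with (a). By Proposition \ref{separation}, no Jordan curve in $\wcom\setminus Y_2$ separates $U_0$ from $U_\infty$. By (T2), both lie in one component $X$ of $Y_2$. Proposition \ref{key} gives $j$ with $f^{-1}(U_j)\subset X$. Each component of $f^{-1}(X)$ lies in $Y_2$ and, by (T4), meets $f^{-1}(U_j)$. Hence $f^{-1}(X)\subset X$, and $\J(f)\subset X$ by (F3). Every Fatou component contained in $Y_2$ then has its boundary in $X$, so $Y_2=X$ is connected. Statement (a) follows from (T1).

In (b) and (c) the conditions are necessary by (T1). To prove (b), assume that the principal components are simply connected. By Proposition \ref{separation} and (T2), $U_0$ and $U_\infty$ lie in one component $X$ of $Y_1$. Again $f^{-1}(U_j)\subset X$ for some $j$. The set $J_0=X\cap\J(f)$ is obtained from $X$ by removing at most four simply connected domains, so by (T3) it is a component of $\J(f)$. Since $f$ is open, $J_0$ contains $f^{-1}(\partial U_j)$ as well as $\partial U_j$. By (T4), each component of $f^{-1}(J_0)$ meets $f^{-1}(\partial U_j)$, and so lies in $J_0$. By (F3), $\J(f)=J_0$ is connected.

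To prove (c), assume that $U_0$ and $U_\infty$ are simply connected. If $m_j=d$, then $\J(f)=\partial U_j$ is connected. Suppose then that $m_0=m_\infty=m$ with $d/2\leq m<d$. By (b) it suffices to show that $W_0$ is simply connected, the case of $W_\infty$ being the same.

Let $\gamma$ be a closed curve in $W_0$. Take a Jordan domain $D$ with $\overline D\subset U_0$ which contains $0$ and $f(\gamma)$ and has no critical value on its boundary. Let $D'$ be the component of $f^{-1}(D)$ containing $\gamma$, so that $\overline{D'}\subset W_0$. Each boundary curve of $D'$ covers $\partial D$ with positive degree. By the argument principle, each component of $\wcom\setminus\overline{D'}$ contains strictly more poles than zeros. If there is more than one such component, there are exactly two, one containing $U_\infty$ and the other $W_\infty$. Each of them then contains at most $m$ poles. But one of them contains $U_0$, and hence at least $m$ zeros. This contradiction shows that $D'$ is a Jordan domain, so $\gamma$ is contractible in $W_0$. \qed

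\begin{proof}[Proof of Corollary \ref{complex}]
Take $U_0=A^*(0)$ and $U_\infty=A^*(\infty)$. Every component of $R^{-1}(U_0)$ contains $0$ or $a$, and every component of $R^{-1}(U_\infty)$ contains $\infty$ or $p$. So $R$ is admissible, with $d=m+n$ and $m_0,m_\infty\in\{m,d\}$. Since $\kappa\geq m-n$, the map is not exceptional, and statements (a) and (c) of Theorem B apply. The last assertion follows from Corollary \ref{onevalue}.
\end{proof}

\subsection{The Blaschke families: proof of Theorem A}

Let $B$ be as in Corollary \ref{blaschke}. It has the form \eqref{R} with $p=1/\bar a$, and it commutes with $\I$. The invariant circle $\cercle$ is disjoint from $A(0)\cup A(\infty)$. Hence $U_0=A^*(0)$ and $W_\infty\ni1/\bar a$ lie in $\dis$, while $U_\infty=A^*(\infty)$ and $W_0\ni a$ lie outside $\overline\dis$. So $B$ is admissible with
$$m_0=m_\infty=m,\qquad \kappa=m-n.$$
By Lemma \ref{RH} and Corollary \ref{onevalue}, $U_j$ is simply connected if and only if it contains no free critical point. When this holds, Lemma \ref{RH} gives the same equivalence for $W_j$.

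\begin{proof}[Proof of Theorem A]
For $B_a$ we have $m=3$, $n=1$ and $\kappa=2$, so the map is not exceptional. Statement (a) is Theorem B(a). Since $U_0=\I(U_\infty)$, Theorem B(c) shows that $\J(B_a)$ is connected if and only if $A^*(\infty)$ contains no free critical point. As $|c_-|\leq1$, this gives (b). Finally, $c_+\in\cercle$ when $1<|a|\leq2$, and $\J(B_a)=\cercle$ when $|a|\leq1$.
\end{proof}

For Corollary \ref{blaschke}, the case $\kappa=0$ needs a separate argument.

\begin{propo}\label{degreezero}
If $m=n$ and $\J(B)$ is disconnected, then $\cercle\subset\F(B)$.
\end{propo}
\begin{proof}
Write $B=P\circ Q$, where $P(z)=e^{2\pi it}z^m$ and $Q(z)=z\frac{z-a}{1-\bar az}$. On the circle,
$$\frac{d}{d\theta}\arg Q(e^{i\theta})=1-\rho(\theta),\qquad \rho(\theta)=\frac{|a|^2-1}{|e^{i\theta}-a|^2},\qquad \int_0^{2\pi}\rho=2\pi.$$
The function $\rho$ equals $1$ at exactly two points, which are the critical points of $Q$. They cut $\cercle$ into closed arcs $L_+$ and $L_-$, on which $\rho\leq1$ and $\rho\geq1$ respectively. We denote the length of an arc $L$ by $|L|$. The map $Q$ sends both $L_+$ and $L_-$ onto the arc $Q(\cercle)$, of length $|L_+|-\int_{L_+}\rho$, whose endpoints are the critical values of $Q$. The other closed arc $K$ with these endpoints has length
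$$\delta=|L_-|+\int_{L_+}\rho.$$

The critical values of $B$ and their orbits lie in $\cercle\cup\{0,\infty\}$. A rotation domain would therefore have its boundary in $\cercle$ and would contain $0$ or $\infty$, so there is none. By (F1), all attracting or parabolic cycles other than $0$ and $\infty$ lie on $\cercle$, and all attracting directions at parabolic points are tangent to $\cercle$. For these cycles, the disks and petals in (F2) can be chosen symmetric.

Assume that $\J(B)$ is disconnected and $\cercle\not\subset\F(B)$. Let $\gamma$ be a closed curve which is not contractible in $\F(B)$. Choose $k$ and a domain $D_k\supset B^k(\gamma)$ as in (F2). For $0\leq j<k$, let $D_j$ be the component of $B^{-1}(D_{j+1})$ containing $B^j(\gamma)$. As $D_0$ is multiply connected, there is a largest $j$ for which $D_j$ is multiply connected. By Lemma \ref{RH}, $D_{j+1}$ contains two critical values of $B$. It cannot contain both $0$ and $\infty$, so it meets $\cercle$. Hence it is disjoint from $A(0)\cup A(\infty)$, and $D_k$ is symmetric.

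The domain $E=Q(D_j)$ is a component of $P^{-1}(D_{j+1})$. By Lemma \ref{RH}, it is simply connected and contains both critical values of $Q$. It is a component of the symmetric set $(B^{k-j-1}\circ P)^{-1}(D_k)$ and it meets $\cercle$, so it is symmetric. Then $E\cap\cercle$ is the fixed set of an anticonformal involution of a disk, and hence is connected. So $E$ contains $Q(\cercle)$ or $K$. The first option would give $B(\cercle)\subset\F(B)$, and hence $\cercle\subset\F(B)$. Therefore $P(K)\subset\F(B)$.

Let $I$ be a longest component of $\cercle\cap\F(B)$. We have just seen that $|I|>m\delta$. Since $B(L_-)=B(\cercle)$, the arc $I$ does not contain $L_-$. Hence $I\cap L_+$ is a single arc, of length at least $|I|-|L_-|$. Along it, the argument of $B$ increases by at least
$$m\left(|I|-|L_-|-\int_{L_+}\rho\right)=m|I|-m\delta>(m-1)|I|\geq|I|.$$
Its image lies in $\cercle\cap\F(B)$, which contradicts the choice of $I$.
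\end{proof}

\begin{proof}[Proof of Corollary \ref{blaschke}]
If $\cercle\subset\F(B)$, then $\cercle$ lies in a multiply connected Fatou component outside $A(0)\cup A(\infty)$. By Theorem B(a) the map is exceptional, so $m-n\in\{0,1\}$.

Conversely, let $B$ be exceptional. If $\kappa=0$, then $\cercle\subset\F(B)$ by Proposition \ref{degreezero}. If $\kappa=1$, let $H$ be an invariant Herman ring separating $0$ from $\infty$. Then $\I(H)=H$ by Lemma \ref{rings}, so $H$ meets $\cercle$. The orbit closure of a point of $H\cap\cercle$ is a Jordan curve in $H\cap\cercle$, so $\cercle\subset H$.

Thus $B$ is exceptional exactly when $\cercle\subset\F(B)$. Otherwise, by Theorem B(b), $\J(B)$ is connected if and only if no principal component contains a free critical point.
\end{proof}

\subsection{Sharpness of Theorem B}\label{sharp}

In the three examples below, all components of $f^{-1}(U_0\cup U_\infty)$ are simply connected, and yet there is a multiply connected Fatou component outside $A_0\cup A_\infty$. So both (a) and (b) fail.

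\subsubsection*{An exceptional map with $\kappa=1$}
For suitable $t$, M.~Herman's map $e^{2\pi it}z^2\frac{z-4}{1-4z}$ has an invariant Herman ring containing $\cercle$ (see \cite[Section 15]{Mi1}). By (F1) and symmetry, neither free critical point lies in $A(0)\cup A(\infty)$.

\subsubsection*{An exceptional map with $\kappa=0$}
Take $m=n$, $t=0$ and $a$ real in Corollary \ref{blaschke}. As $a\to+\infty$, the maps $B$ converge to $1$ uniformly on the annulus $1/2\leq|z|\leq2$. For large $a$ this annulus is mapped into its interior, so $\cercle\subset\F(B)$. Both free critical points lie on $\cercle$.

\subsubsection*{A third preimage component}
Let $m\geq3$ and $P(z)=z^m(m+1-mz)$. The finite critical points of $P$ are the fixed points $0$ and $1$. Choose $0<r<1/m$ so that $|P(z)-1|<r/4$ for $|z-1|\leq r$. Put $q=1+r/2$ and, for small $\varepsilon>0$,
$$f(z)=P(z)\left(1-\frac{\varepsilon}{z-q}\right),\qquad N=\{z:\ |z-1|\leq r,\ |z-q|\geq\varepsilon^{2/3}\}.$$
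The map $f$ sends $N$ into the disk $|z-1|<r/3$, whose closure is interior to $N$. So $N$ lies in the immediate basin of an attracting fixed point near $1$. This basin separates the pole $q$ from $\infty$, so it is multiply connected.

The degree of $f$ is $m+2$, and there are three critical points besides $0$ and $\infty$. One of them tends to $1$ as $\varepsilon\to0$. The other two are at distance comparable to $\sqrt\varepsilon$ from $q$, because $f'(q+\sqrt\varepsilon\,u)\to P'(q)+P(q)/u^2$. Hence all three lie in $N$. By Corollary \ref{onevalue} and Lemma \ref{RH}, the preimages of $A^*(\infty)$ and $A^*(0)$ have two and three components respectively, all simply connected. Here $\kappa=m-1$ can be any integer greater than $1$.

\section{Parameter plane of the Blaschke family: proof of Theorem C}\label{param}

By Theorem A,
$$\mathcal{D}:=\com\setminus\mathcal{C}=\{a:\ |a|>2,\ c_+(a)\in A^*(\infty)\}.$$
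This set is open, since a path from $c_+$ to $\infty$ inside the basin persists under perturbation. For $a\in\mathcal{D}$ all critical points lie in $A(0)\cup A(\infty)$. So $B_a$ is hyperbolic, its Fatou set is $A(0)\cup A(\infty)$, and its Julia set has zero area. The first lemma is essentially \cite[Lemma 4.2]{CFG1}.

\begin{lemma}\label{large}
There is $r_0$ such that $\{|a|>r_0\}\subset\mathcal{D}$.
\end{lemma}
\begin{proof}
If $|z|\geq|a|+2$, then $|z-a|\geq2$ and $|1-\bar az|\leq|z|^2$, so $|B_a(z)|\geq2|z|$. This region therefore lies in $A^*(\infty)$. By \eqref{crit}, $|c_+|\sim\frac23|a|$ and $|B_a(c_+)|\sim\frac4{27}|a|^2$ as $a\to\infty$. Hence $B_a(c_+)\in A^*(\infty)$ for large $|a|$. Since $W_\infty\subset\dis$, we get $c_+\in A^*(\infty)$.
\end{proof}

For $a\in\mathcal{D}$ consider the Green function
$$G_a(z)=\lim_{k\to\infty}3^{-k}\log|B_a^k(z)|,\qquad z\in A(0)\cup A(\infty).$$
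Away from the iterated preimages of $0$ and $\infty$, the limit is locally uniform in $(a,z)$ and is harmonic in $z$. So $G_a$ and $\partial G_a$ are jointly continuous there. Moreover $G_a\circ B_a=3G_a$ and $G_a\circ\I=-G_a$. Near $\infty$ we have $G_a=\log|\beta_a|$, where $\beta_a$ is a B\"ottcher coordinate.

The function $h(a)=G_a(c_+(a))$ is continuous on $\mathcal{D}$. The orbit of $c_+$ stays in $A^*(\infty)\setminus\{\infty\}$, and $|B_a(z)|\leq|z|^3$ for $|z|\geq1$. Therefore
\begin{equation}\label{h}
0<h(a)\leq\log|c_+|<\log|a|.
\end{equation}
We now apply the stretching of \cite{BH} to both basins at once.

\begin{propo}\label{stretch}
There is a continuous map $S:\mathcal{D}\times[1,\infty)\to\mathcal{D}$ such that $S(a,1)=a$ and $h(S(a,s))=s\,h(a)$.
\end{propo}
\begin{proof}
The Beltrami coefficient
$$\mu_{a,s}=\frac{s-1}{s+1}\,\frac{\bar\partial G_a}{\partial G_a}$$
is defined on $\F(B_a)$ minus a countable set, and hence almost everywhere. Its ellipses have constant eccentricity and their major axes are tangent to the level curves of $G_a$. So it is invariant under $B_a$ and under $\I$. Let $\phi=\phi_{a,s}$ be the integrating map which fixes $0$, $1$ and $\infty$. By uniqueness, it commutes with $\I$. If $(a_k,s_k)\to(a,s)$, then the coefficients are uniformly bounded away from $1$ and converge almost everywhere. Hence $\phi_{a_k,s_k}\to\phi_{a,s}$ uniformly on the sphere (see \cite{AB}).

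Put $\tilde a=\phi(a)$. The rational map $\phi\circ B_a\circ\phi^{-1}$ preserves $\cercle$ and has the same zeros and poles as $B_{\tilde a}$. So it equals $\lambda B_{\tilde a}$, where
$$\lambda=\phi(B_a(1))/B_{\tilde a}(1)\in\cercle.$$
The function $\lambda$ is continuous in $(a,s)$ and equals $1$ for $s=1$. By homotopy lifting, it has a continuous cube root $\omega$ which equals $1$ for $s=1$. The rotation $z\mapsto\omega z$ conjugates $\lambda B_{\tilde a}$ to $B_{\omega\tilde a}$. Define $S(a,s)=\omega\tilde a$. Then $S$ is continuous, $S(a,1)=a$, and $\psi=\omega\phi$ conjugates $B_a$ to $B_{S(a,s)}$. In particular $S(a,s)\in\mathcal{D}$, and $\psi$ sends $c_+(a)$ to $c_+(S(a,s))$.

Let $\ell_s(z)=z|z|^{s-1}$, which commutes with $z\mapsto z^3$. Near $\infty$, the map $\ell_s\circ\beta_a$ has Beltrami coefficient $\mu_{a,s}$. So $\ell_s\circ\beta_a\circ\psi^{-1}$ is conformal, and it is a B\"ottcher coordinate for $B_{S(a,s)}$. Thus $G_{S(a,s)}\circ\psi=s\,G_a$ near $\infty$, and therefore on all of $A(\infty)$. Evaluating at $c_+(a)$ finishes the proof.
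\end{proof}

\begin{proof}[Proof of Theorem C]
The set $\mathcal{C}$ is closed, and it is bounded by Lemma \ref{large}. By \eqref{h} and Proposition \ref{stretch},
$$|S(a,s)|>e^{s\,h(a)}.$$
So $S(a,s)\to\infty$ as $s\to\infty$, uniformly for $a$ in compact subsets of $\mathcal{D}$. Every point of $\mathcal{D}$ is thus joined inside $\mathcal{D}$ to $\{|a|>r_0\}$, and $\mathcal{D}$ is connected. In the same way, every loop in $\mathcal{D}$ is freely homotopic in $\mathcal{D}$ to a loop in $\{|a|>r_0\}$, and hence is contractible in $\mathcal{D}\cup\{\infty\}$. Any loop in the domain $\mathcal{D}\cup\{\infty\}$ can be pushed off $\infty$, so this domain is simply connected. By (T1), its complement $\mathcal{C}$ is connected.
\end{proof}

\begin{thebibliography}{CFG2}

\bibitem[AB]{AB} L.~Ahlfors and L.~Bers, \emph{Riemann's mapping theorem for variable metrics}, Ann. of Math. 72 (1960), 385--404.

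\bibitem[Ba]{Ba} K.~Bara\'nski, \emph{From Newton's method to exotic basins. Part I: The parameter space}, Fund. Math. 158 (1998), 249--288.

\bibitem[Be]{Be} A.~F.~Beardon, \emph{Iteration of rational functions}, Graduate Texts in Mathematics 132, Springer, 1991.

\bibitem[BBM]{BBM} A.~Bonifant, X.~Buff and J.~Milnor, \emph{Antipode preserving cubic maps: the fjord theorem}, Proc. London Math. Soc. 116 (2018), arXiv:1512.01850.

\bibitem[BH]{BH} B.~Branner and J.~H.~Hubbard, \emph{The iteration of cubic polynomials. Part I}, Acta Math. 160 (1988), 143--206.

\bibitem[CCV]{CCV} B.~Campos, J.~Canela and P.~Vindel, \emph{Connectivity of the Julia set for the Chebyshev--Halley family on degree $n$ polynomials}, Commun. Nonlinear Sci. Numer. Simul. 82 (2020), arXiv:1807.04476.

\bibitem[CFG1]{CFG1} J.~Canela, N.~Fagella and A.~Garijo, \emph{On a family of rational perturbations of the doubling map}, J. Difference Equ. Appl. 21 (2015), 715--741, arXiv:1501.03647.

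\bibitem[CFG2]{CFG2} J.~Canela, N.~Fagella and A.~Garijo, \emph{Tongues in degree 4 Blaschke products}, Nonlinearity 29 (2016), arXiv:1510.07860.

\bibitem[HXY]{HXY} X.~He, Y.~Xiao and F.~Yang, \emph{Rational maps with Cantor bubble Julia sets}, arXiv:2604.20096 (2026).

\bibitem[McM]{McM} C.~McMullen, \emph{Automorphisms of rational maps}, in Holomorphic functions and moduli I, Math. Sci. Res. Inst. Publ. 10, Springer, 1988, 31--60.

\bibitem[Mi]{Mi1} J.~Milnor, \emph{Dynamics in one complex variable}, third edition, Princeton University Press, 2006.

\bibitem[Ne]{Ne} M.~H.~A.~Newman, \emph{Elements of the topology of plane sets of points}, second edition, Cambridge University Press, 1951.

\bibitem[SN]{SN} P.~I.~Su\'arez Navarro, \emph{Din\^amica de um produto de Blaschke}, doctoral thesis, Universidade de S\~ao Paulo, 2020.

\bibitem[Su]{Su} D.~Sullivan, \emph{Quasiconformal homeomorphisms and dynamics I}, Ann. of Math. 122 (1985), 401--418.

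\end{thebibliography}

\end{document}
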